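\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}

\title{Local moments of every order in the hyperbolic circle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the number of points of the $\PSL_2(\ZZ)$-orbit of $z$ within hyperbolic distance $R$ of $z$, and let $X=2\cosh R$. Bir\'o bounded the local $L^2$-norm of the error term by $X^{9/14+\epsilon}$, and lowered this exponent by an unspecified amount under a conjecture on Sali\'e sums. We prove unconditionally that the local $L^p$-norm is $O(X^{\frac7{12}+\epsilon})$ for $p\le 8$ and $O(X^{\frac23-\frac2{3p}+\epsilon})$ for $p\ge8$. None of these exponents can be lowered without improving either the Petridis--Risager bound for the local average or Selberg's pointwise bound.
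\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main result.}
We write $\rho$ for the hyperbolic distance on the upper half plane $\HH$, $d\mu=y^{-2}dx\,dy$ for the area, and $u(z,w)=\sinh^2(\rho(z,w)/2)$. Throughout, $\Gamma=\PSL_2(\ZZ)$, and $\mathcal F$ is its standard fundamental domain. For $X=2\cosh R$ put
\[N(z,X)=\left|\{\gamma\in\Gamma:\ \rho(\gamma z,z)\le R\}\right|,\qquad \Delta(z,X)=N(z,X)-3X.\]
One expects that $\Delta(z,X)\ll X^{1/2+\epsilon}$. Selberg proved that
\begin{equation}\label{selberg}
\Delta(z,X)\ll X^{2/3}
\end{equation}
uniformly for $z$ in compact sets, see \cite[Theorem 12.1]{I}. Petridis and Risager \cite[Theorem 1.1]{PR} proved that
\begin{equation}\label{PR}
\int f(z)\Delta(z,X)\,d\mu_z\ll_{f,\epsilon}X^{\frac7{12}+\epsilon}
\end{equation}
for smooth, nonnegative, compactly supported $f$ on $\Gamma\backslash\HH$. For the version of the problem with two different centres, a logarithmic saving at Heegner points was obtained in \cite{CCLR}. Almost everywhere results for that version and for related problems can be found in \cite{CD} and \cite{V}.

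The estimate \eqref{PR} allows cancellation between different centres. The square mean, which does not, was treated by Bir\'o.

\begin{theorem}[\cite{B1}, \cite{B2}]\label{thm:B}
For compact $\Omega\subseteq\mathcal F$, the norm of $\Delta(\cdot,X)$ in $L^2(\Omega)$ is $O(X^c)$ for each $c>9/14$. If the twisted Linnik--Selberg conjecture for Sali\'e sums \cite[Conjecture 1]{B2} is true, then some $c<9/14$ is admissible.
\end{theorem}

We remove the conjecture, reach the exponent of \eqref{PR}, and treat all moments.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\HH$ be compact, $1\le p<\infty$ and $\epsilon>0$. Then
\[\left(\int_\Omega|\Delta(z,X)|^p\,d\mu_z\right)^{1/p}\ll_{\Omega,p,\epsilon}X^{c_p+\epsilon},\qquad
c_p=\begin{cases}\frac7{12}&\text{if }p\le8,\\[2pt] \frac23-\frac2{3p}&\text{if }p\ge8.\end{cases}\]
\end{theorem}

This will be deduced from a bound for large values.

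\begin{theorem}\label{thm:large}
Let $\Omega\subset\HH$ be compact and $\epsilon>0$. For $V\ge X^{\frac7{12}+\epsilon}$ we have
\[\mu\{z\in\Omega:\ |\Delta(z,X)|\ge V\}\ll_{\Omega,\epsilon}X^{4+\epsilon}V^{-7}.\]
\end{theorem}

\begin{corollary}\label{cor}
{\rm (i)} Uniformly for measurable $\mathcal B\subseteq\Omega$ of positive area,
\[\left(\frac1{\mu(\mathcal B)}\int_{\mathcal B}\Delta(z,X)^2d\mu_z\right)^{1/2}\ll_{\Omega,\epsilon}X^\epsilon\left(X^{7/12}+X^{4/7}\mu(\mathcal B)^{-1/7}\right).\]
{\rm (ii)} Let $X_n=2\cosh n$, $n=1,2,\dots$. For every $z\in\HH$ outside a set of Hausdorff dimension zero there is an $\eta>0$ such that $\Delta(z,X_n)=O(X_n^{2/3-\eta})$.
\end{corollary}

\begin{remark}\label{rem:sharp}
We do not reach the conjectured exponent $1/2$. The obstacles are exactly \eqref{selberg} and \eqref{PR}. By H\"older's inequality, an exponent below $7/12$ for any $p$ would improve \eqref{PR}. An exponent below $\frac23-\frac2{3p}$ for any $p$ would improve \eqref{selberg} by a power of $X$ at every point, see Subsection \ref{ss:cons}. Similarly, Corollary \ref{cor}(i) beats the exponent $2/3$ on every disc of radius at least $X^{-1/3+\eta}$, and to do this on discs of radius $X^{-1/3}$ is equivalent to improving \eqref{selberg}.
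\end{remark}

\begin{remark}
Most of the work is needed for the higher moments. Even the conjectured square mean bound $X^{1/2+\epsilon}$, interpolated with \eqref{selberg}, would give only the exponent $\frac23-\frac1{3p}$. This is larger than $c_p$ for every $p>4$.
\end{remark}

\subsection{Outline of the proof.}
The pre-trace formula reduces the problem to the sums
\[S(z)=\sum_{t_j\asymp T}e^{iRt_j}u_j(z)^2\]
over Maass forms, whose trivial bound is $T^2$. We write $S(z)$ as the inner product of a theta function $\Theta_z$ of the lattice $M_2(\ZZ)$ and a cuspidal function $F$ that does not depend on $z$. If $S$ is large on a set $\mathcal A$, then a signed average of $\Theta_z$ over $\mathcal A$ has large norm. We bound this norm in two ways.

First, $\Theta_z$ is built from the Jacobi theta function and a ternary theta function. The norm of the ternary factor is given by an exact formula involving Epstein zeta functions in four variables, and these are estimated by Hecke operators. This loses a factor near the cusp, where the Jacobi theta function is large. Second, near the cusp only matrices of trace zero in a thin slab contribute to $\Theta_z$, and we count them by the geometry of numbers. We use the first bound for the part of the average that varies rapidly with $z$, and the second for the rest. The phase $e^{iRt_j}$ matters only once, when Kuznetsov's formula shows that $F$ has little mass very high in the cusp.

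The factorization of the theta function, followed by a Rallis inner product formula, is the idea of Nelson's work on quantum variance \cite{N}. Theta functions are combined with the geometry of numbers in \cite{KNS}. Lemma \ref{lem:theta} is Shimizu's lift (see \cite{W}), continued analytically in the manner of \cite{BR}. The test function in Lemma \ref{lem:F} is the opposite sign analogue of one used in \cite{LS}. The passage from planes in four-space to pairs of ternary vectors is also used in \cite{AEW}. We prove the versions that we need.

\section{Reduction to the large values of a spectral sum}

\subsection{Notation and known results.}
Fix a smooth $f_0\ge0$ of integral $1$, compactly supported in the interior of $\mathcal F$. Fix a closed disc $\Omega_1$ containing the $1$-neighbourhood of $\Omega\cup\operatorname{supp}f_0$. Implied constants may depend on $\Omega$ and on the small fixed exponents, and $X$ is large. We write $A\lesssim B$ if $A\ll X^{\epsilon'}B$ for every $\epsilon'>0$. A quantity is \emph{negligible} if it is $O(X^{-C})$ for every $C$. As usual, $e(x)=e^{2\pi ix}$.

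Let $u_j$ be an orthonormal basis of real Hecke--Maass cusp forms,
\[u_j(z)=\rho_j\sum_{n\ne0}\lambda_j(n)\,y^{1/2}K_{it_j}(2\pi|n|y)e(nx),\qquad \alpha_j=\frac{|\rho_j|^2}{\cosh\pi t_j}.\]
Here $\lambda_j(1)=1$, $\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity of $u_j$, and $t_j>1$. For $z\in\Omega_1$ we have (see \cite[Chapters 7--9]{I})
\begin{gather}
\sum_{t_j\le T}u_j(z)^2\ll T^2,\qquad\sum_{t_j\le T}\alpha_j\ll T^2,\label{weyl}\\
\lambda_j(n)\ll|n|^{1/4+\epsilon},\qquad\sum_{1\le n\le M}\lambda_j(n)^2\ll t_j^\epsilon M.\label{hecke}
\end{gather}
Blomer \cite{Bl} proved that the Eisenstein series satisfies
\begin{equation}\label{eis}
E(z,\tfrac12+it)\ll(1+|t|)^{1/3+\epsilon}\qquad(z\in\Omega_1).
\end{equation}
We use standard facts about successive minima \cite{C} without further reference.

\subsection{The reduction.}

\begin{proposition}\label{prop}
Let $X^{1/6}\le T\le X^{1/2}$. Let $W$ be smooth and supported in $[1/2,2]$, with $W^{(k)}\ll_k1$ for all $k$. Put
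\[S(z)=\sum_jW(t_j/T)e^{iRt_j}u_j(z)^2,\qquad S_0=\int f_0S\,d\mu.\]
If $\epsilon>0$ and $\kappa\ge X^{\frac1{12}+\epsilon}T^{-1/2}$, then
\[\mu\{z\in\Omega:\ |S(z)-S_0|\ge\kappa T^2\}\lesssim\kappa^{-6}T^{-2}.\]
\end{proposition}

\begin{lemma}
Proposition \ref{prop} implies Theorem \ref{thm:large}.
\end{lemma}

\begin{proof}
By \eqref{selberg} we may assume $V\ll X^{2/3}$. Let $\delta=V/(100X)$, and let $\phi\ge0$ be smooth, supported in $[-1,1]$ and of integral $1$. Put
\[\Delta^\pm(z)=\int\Delta\big(z,2\cosh(R+\delta(s\pm1))\big)\phi(s)\,ds.\]
Since $N$ increases with $X$, we have $\Delta^--V/10\le\Delta\le\Delta^++V/10$. So $|\Delta|\ge V$ implies that $|\Delta^+|$ or $|\Delta^-|$ is at least $V/2$.

The Selberg transform of the disc of radius $R$ is
\begin{equation}\label{hR}
\begin{split}
h_R(t)&=2^{5/2}\int_0^R(\cosh R-\cosh r)^{1/2}\cos(rt)\,dr\\
&=2\pi\sinh R\ P^{-1}_{-1/2+it}(\cosh R),
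\end{split}
\end{equation}
see \cite[Section 5]{PR}. We have $h_R(i/2)=\pi(X-2)$, and $h_R(t)\ll X^{1/2}\log X$ for real $t$. For $t\ge1$ the hypergeometric expansion of the Legendre function gives
\[h_R(t)=2\sqrt{2\pi\sinh R}\ \operatorname{Re}\frac{e^{iRt}\,\Gamma(it)}{\Gamma(\frac32+it)}+O(t^{-5/2}).\]
Apply the pre-trace formula to $\Delta^\pm$, with a smooth dyadic partition of unity in $t$. The piece $t\asymp T$ of the main term has the form
\[X^{1/2}T^{-3/2}\operatorname{Re}\big(e^{iRt}W_T^\pm(t/T)\big),\qquad (W_T^\pm)^{(k)}\ll_{k,C}(1+T\delta)^{-C}.\]
By \eqref{eis} the continuous spectrum contributes $\lesssim X^{1/2}\delta^{-1/6}\ll X^{41/72}$. By \eqref{weyl} the cusp forms with $T<X^{1/6}$ contribute $\lesssim X^{7/12}$. For any fixed $0<\epsilon_1<\epsilon$, the pieces with $T>X^{\epsilon_1}/\delta$ are negligible. The remaining $T$ are at most $X^{5/12}$.

Subtract from the resulting formula its average against $f_0$, and use \eqref{PR}. We get
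\[|\Delta^\pm(z)|\le X^{1/2}\sum_TT^{-3/2}|S(z)-S_0|+O(X^{\frac7{12}+\frac\epsilon2}),\]
where $S$ is formed with $W_T^\pm$, and $T$ takes $O(\log X)$ values in $[X^{1/6},X^{\epsilon_1}/\delta]$. So if $|\Delta(z,X)|\ge V$, then $|S(z)-S_0|\ge\kappa T^2$ for some $T$ and some sign, with $\kappa\asymp V(XT)^{-1/2}/\log X$. By Proposition \ref{prop}, with $\epsilon/2$ in place of $\epsilon$, the measure of such $z$ is $\lesssim X^3TV^{-6}\ll X^{4+\epsilon_1}V^{-7}$.
\end{proof}

\subsection{Consequences of Theorem \ref{thm:large}.}\label{ss:cons}
For $p\ge8$, Theorem \ref{thm:large} and \eqref{selberg} give
\[\int_\Omega|\Delta|^pd\mu\lesssim X^{7p/12}+X^4\int_0^{O(X^{2/3})}V^{p-8}dV\ll X^{(2p-2)/3}.\]
This is Theorem \ref{thm:main} for $p\ge8$, and H\"older's inequality gives the case $p<8$. Likewise $\int_{\mathcal B}\Delta^2d\mu\lesssim\mu(\mathcal B)V^2+X^4V^{-5}$ for every $V\ge X^{7/12+\epsilon}$, which gives Corollary \ref{cor}(i).

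Suppose that $|\Delta(z,X)|\ge V$, where $X^{1/2}\le V\ll X^{2/3}$. By the triangle inequality and monotonicity, for one of the values $X'=X\pm V/10$ we have
\begin{equation}\label{stable}
|\Delta(z',X')|\ge V/2\quad\text{whenever }\rho(z,z')\le V/(100X).
\end{equation}
So a local $L^p$-bound $X^c$ implies $V^p(V/X)^2\ll X^{cp}$. For $c<\frac23-\frac2{3p}$ this improves \eqref{selberg}. The assertion of Remark \ref{rem:sharp} about small discs also follows from \eqref{stable}.

Finally, take $V=X^{2/3-\eta}$ with $0<\eta<1/12$. By \eqref{stable} and Theorem \ref{thm:large}, the set of $z\in\Omega$ with $|\Delta(z,X)|\ge V$ is covered by $\lesssim X^4V^{-7}(X/V)^2=X^{9\eta}$ discs of radius $X^{-1/3}$. The points that lie in this set for infinitely many $X=X_n$ therefore form a set of dimension at most $27\eta$. Letting $\eta\to0$, we get Corollary \ref{cor}(ii).

\section{Proof of Proposition \ref{prop}}

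\subsection{A theta function.}
For $z=x+iy$ let $g_z=\left(\begin{smallmatrix}y^{1/2}&xy^{-1/2}\\0&y^{-1/2}\end{smallmatrix}\right)$. If $\gamma\in M_2(\RR)$ and $g_z^{-1}\gamma g_w=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, put
\[q^+_{z,w}(\gamma)=\frac{(a+d)^2+(b-c)^2}4,\qquad q^-_{z,w}(\gamma)=\frac{(a-d)^2+(b+c)^2}4.\]
Then $q^+-q^-=\det\gamma$. For $z,w\in\Omega_1$ we have $q^++q^-\asymp|\gamma|^2$, where $|\cdot|$ is the Euclidean norm. Writing $n=\det\gamma$, we also have
\begin{equation}\label{qu}
q^-=n\,u(z,\gamma w)\ \text{ if }n>0,\qquad q^+=|n|\,u(z,\gamma\bar w)\ \text{ if }n<0.
\end{equation}
When $z=w$ we write only one subscript.

For $\tau_1,\tau_2\in\HH$ with imaginary parts $y_1,y_2$, let
\[x_*=\frac{\tau_1+\bar\tau_2}2,\qquad y_*=\frac{\tau_1-\bar\tau_2}{2i},\]
and define
\begin{align*}
\Theta_{z,w}(\tau_1,\tau_2)&=y_*\sum_{\gamma\in M_2(\ZZ)}e\big(\tau_1q^+_{z,w}(\gamma)-\bar\tau_2q^-_{z,w}(\gamma)\big),\\
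U_j(\tau_1,\tau_2)&=\rho_j\sum_{n\ne0}\lambda_j(n)\,y_*^{1/2}K_{it_j}(2\pi|n|y_*)e(nx_*).
\end{align*}
These functions are holomorphic in $(\tau_1,\bar\tau_2)$, so they are determined by their values on the diagonal. We have $U_j(\tau,\tau)=u_j(\tau)$. Poisson summation in the first row of $\gamma$ gives
\begin{equation}\label{sym}
\Theta_{z,w}(\tau,\tau)=\Theta_{\tau,w}(z,z).
\end{equation}
Hence both functions are invariant under the diagonal action of $\Gamma$.

Identify $G=\PSL_2(\RR)$ with the orbit of the pair $(i,i/T^2)$. A point of this orbit has $\tau_2=g_{\tau_1}k_\theta(i/T^2)$ with a rotation matrix $k_\theta$, $0\le\theta<\pi$. Let $\DD$ be the part with $\tau_1\in\mathcal F$. It is a fundamental domain for $\Gamma\backslash G$, and we give it the Haar measure $d\mu_{\tau_1}d\theta/\pi$. With $b=(\cos^2\theta+T^{-4}\sin^2\theta)^{-1/2}\in[1,T^2]$ we have
\begin{equation}\label{y2}
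y_2=y_1b^2T^{-2},\qquad|y_*|=\tfrac12(T+T^{-1})\sqrt{y_1y_2}\asymp y_1b.
\end{equation}
For $Y,B\ge1$ let $\DD(Y,B)$ be the part of $\DD$ with $Y\le y_1<2Y$ and $B\le b<2B$. Its measure is $\ll(YB)^{-1}$. It is invariant under simultaneous real translations modulo $1$, and these do not change $y_*$.

\begin{lemma}\label{lem:theta}
There is a function $\nu$, with $\nu\asymp1$ and $\nu^{(k)}\ll_kT^{-k}$ on $[T/2,2T]$, such that
\[F=\sum_j\frac{\overline{W(t_j/T)}\,e^{-iRt_j}\,\bar\rho_j}{4\nu(t_j)\cosh\pi t_j}\,U_j\]
satisfies
\[S(z)=\int_\DD\Theta_z\overline F,\qquad\int_\DD|F|^2\ll T^2.\]
\end{lemma}

\begin{proof}
Integrate the right side of \eqref{sym} against $u_j(\tau)$ over $\mathcal F$. The matrices of determinant $0$ give a constant and incomplete Eisenstein series, so they contribute nothing. The Selberg transform of $e^{-2\pi s(1+2u)}$ is $2s^{-1/2}K_{it}(2\pi s)$. Unfolding and using \eqref{qu}, we see that the matrices of determinant $n\ne0$ contribute
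\[4\lambda_j(n)\,y^{1/2}K_{it_j}(2\pi|n|y)e(nx)\,u_j(w),\qquad z=x+iy.\]
So the diagonal restriction of $\Theta_z$ has inner product $4u_j(z)^2/\rho_j$ with $u_j$.

Let $\Xi$ be $\Theta_z$ or some $U_k$, and let $c$ be the inner product of its diagonal restriction with $u_j$. For $\mathbf p=(\tau_1,\tau_2)$ and $\mathbf p'=(\tau_1',\tau_2')$ put
\[I(\mathbf p,\mathbf p')=\int_{\Gamma\backslash G}\Xi(g\mathbf p)\overline{U_j(g\mathbf p')}\,dg.\]
This converges locally uniformly, since $U_j$ decays exponentially in the cusp. For $\mathbf p=(\tau,\tau)$ and $\mathbf p'=(\tau',\tau')$, the mean value property of $u_j$ gives $I=cP_{-1/2+it_j}(1+2u(\tau,\tau'))$. By analytic continuation,
\[I(\mathbf p,\mathbf p')=c\,P_{-1/2+it_j}\left(1+\frac{(\tau_1-\tau_2')(\bar\tau_2-\bar\tau_1')}{2y_*\overline{y_*'}}\right)\]
for $\mathbf p,\mathbf p'$ near $(i,i)$. For $\mathbf p=\mathbf p'=(i,is)$ with $0<s\le1$, the argument equals $1-2(1-s)^2/(1+s)^2\in(-1,1]$. So the identity persists along this path. At $s=T^{-2}$ the argument is $-\cos\varphi_0$ with $\varphi_0\asymp1/T$. By the Mehler--Dirichlet formula we obtain
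\[\int_\DD\Xi\,\overline{U_j}=c\,\nu(t_j)\cosh\pi t_j,\qquad
\nu(t)=\frac{\sqrt2}\pi\int_{\varphi_0}^\pi\frac{\cosh t(\pi-\varphi)}{\cosh\pi t}\frac{d\varphi}{\sqrt{\cos\varphi_0-\cos\varphi}}.\]
The bounds for $\nu$ follow from $\cos\varphi_0-\cos\varphi\asymp\varphi^2-\varphi_0^2$. Taking $\Xi=\Theta_z$ gives the formula for $S$. Taking $\Xi=U_k$ gives $\int_\DD|F|^2\ll\sum_{t_j\le2T}\alpha_j\ll T^2$.
\end{proof}

\subsection{The mass of $F$ near the cusp.}

\begin{lemma}\label{lem:F}
For $1\le Y\le T^3$ and $B\ge1$ we have
\[Y^{1/2}\int_{\DD(Y,B)}|F|^2\lesssim X^{1/6}T^2.\]
\end{lemma}

\begin{proof}
For $Y\le X^{1/3}$ this follows from Lemma \ref{lem:theta}, so let $Y>X^{1/3}$. We first show that
\begin{equation}\label{kuz}
\sum_j\alpha_j\lambda_j(-n)e^{-irt_j-t_j/T}\lesssim T^{1/2}(nX)^{1/4}
\end{equation}
for $1\le n\le T^3$ and $|r-R|\le2$. Kuznetsov's formula with opposite signs \cite[Theorem 2.4]{M} states that
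\[\sum_j\alpha_j\lambda_j(-n)h(t_j)+\frac1\pi\int_\RR\frac{\sigma_{2it}(n)h(t)\,dt}{n^{it}|\zeta(1+2it)|^2}=\sum_{c\ge1}\frac{S(1,-n;c)}c\,h^-\Big(\frac{4\pi\sqrt n}c\Big),\]
where $S(1,-n;c)$ is the Kloosterman sum and
\[h^-(x)=\frac4{\pi^2}\int_\RR t\,h(t)\sinh(\pi t)K_{2it}(x)\,dt.\]
It holds for even $h$ that are holomorphic and rapidly decreasing in $|\operatorname{Im}t|\le3/4$. We take
\[h(t)=\frac{\sin2\beta t}{\sinh\pi t},\qquad\beta=\frac r2+i\Big(\frac\pi2-\frac1{2T}\Big).\]
Then $h(t)=ie^{-irt-t/T}+O(e^{-\pi t})$ for $t\ge1$, and $h(t)\ll\log X$ for $|t|\le1$. Differentiating $\int_0^\infty K_{it}(x)\cos(\beta t)dt=\frac\pi2e^{-x\cosh\beta}$ with respect to $\beta$, we get
\[h^-(x)=\pi^{-1}x\sinh\beta\;e^{-x\cosh\beta}.\]
Put $C=\sqrt n\cosh(r/2)\asymp\sqrt{nX}$. By Weil's bound, the sum over $c$ is
\[\ll C\sum_cc^{-3/2+\epsilon'}e^{-C/(cT)}\]
for every $\epsilon'>0$, hence it is $\lesssim(CT)^{1/2}$. The continuous spectrum gives $\lesssim T$. The term $O(e^{-\pi t})$ gives $\lesssim n^{1/4}$, by \eqref{weyl} and \eqref{hecke}. This proves \eqref{kuz}.

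Inserting the integral representation of $K_{it}$ in the definition of $F$, we have
\[F=\frac{y_*^{1/2}}8\sum_{n\ne0}\int_\RR e(nx_*)e^{-2\pi|n|y_*\cosh r}\,\Sigma_n(r)\,dr,\]
where
\[\Sigma_n(r)=\sum_j\alpha_j\lambda_j(n)\frac{\overline{W(t_j/T)}}{\nu(t_j)}e^{-i(R-r)t_j}.\]
The factor in front of $\Sigma_n(r)$ in the integral has absolute value
\[\exp\big(-2\pi|n|y_l-\pi|n|(y_1+y_2)(\cosh r-1)\big),\]
where $l=1$ for $n>0$ and $l=2$ for $n<0$. Trivially $\Sigma_n(r)\ll T^2|n|^{1/2}$. So the ranges $n>0$, $n<-T^3$ and $|r|>1$ are negligible. In the remaining range, we expand $e^s\overline{W(s)}/\nu(Ts)$ in a Fourier integral, and \eqref{kuz} gives $\Sigma_n(r)\lesssim T^{1/2}(|n|X)^{1/4}$. The integration over $r$ gives a factor $O((|n|Y)^{-1/2})$. By Parseval's identity and \eqref{y2}, up to a negligible error,
\[\int_{\DD(Y,B)}|F|^2\lesssim\frac{TX^{1/2}}Y\sum_{n\ge1}n^{-1/2}e^{-nYB^2/T^2}\ll T^2X^{1/2}Y^{-3/2}.\]
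Since $Y>X^{1/3}$, the lemma follows.
\end{proof}

\subsection{An inner product formula.}
For $A>0$ put
\[q_A=2\big(Aq^+_{z,w}+A^{-1}q^-_{z,w}\big),\qquad Z_A(z,w)=\sum_{0\ne\gamma\in M_2(\ZZ)}\frac{e^{-\pi q_A(\gamma)}}{q_A(\gamma)}.\]
The lattice $M_2(\ZZ)$ is self-dual for the bilinear form
\[(\gamma,\gamma')=\det(\gamma+\gamma')-\det\gamma-\det\gamma'.\]
The form $q_A$ has determinant $1$, and its dual is $q_{1/A}$. Write $e^{-\pi q/L}/q=\pi\int_{1/L}^\infty e^{-\pi tq}dt$ and apply Poisson summation for $t<1$. This gives
\begin{equation}\label{epstein}
\sum_{\gamma\ne0}\frac{e^{-\pi q_A(\gamma)/L}}{q_A(\gamma)}=Z_A+Z_{1/A}+\pi L-2\pi+o(1)\qquad(L\to\infty),
\end{equation}
locally uniformly in $A,z,w$. For a function $\psi$ on $\Omega_1$ we write $\Theta_\psi=\int\psi(z)\Theta_z\,d\mu_z$.

\begin{lemma}\label{lem:rallis}
Let $\psi$ be bounded, measurable and supported in $\Omega_1$, with $\int\psi\,d\mu=0$. Then for $Y\ge1$ we have
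\[\int_{\DD,\ y_1\le Y}|\Theta_\psi|^2\ll Y^{1/2}T\log T\max_{1/T\le A\le T}\left|\iint\psi(z)\overline{\psi(w)}Z_A(z,w)\,d\mu_zd\mu_w\right|.\]
\end{lemma}

\begin{proof}
{\bf Step 1.} For $l=0,1$ let $\Lambda_l$ be the set of matrices $\left(\begin{smallmatrix}b_0/2&b_1\\b_2&-b_0/2\end{smallmatrix}\right)$ with integers $b_i$ and $b_0\equiv l\pmod 2$. Put
\[h_l=y_1^{1/4}y_2^{1/2}\int\psi(z)\sum_{v\in\Lambda_l}e\big(\tau_1q_z^+(v)-\bar\tau_2q_z^-(v)\big)d\mu_z,\qquad\mathcal H=|h_0|^2+|h_1|^2.\]
Split $\gamma=\frac a2I+v$, where $a$ is the trace of $\gamma$. Then $q_z^+(\gamma)=a^2/4+q_z^+(v)$ and $q_z^-(\gamma)=q_z^-(v)$. The sums over $a$ are bounded for $\tau_1\in\mathcal F$, so by \eqref{y2}
\begin{equation}\label{factor}
|\Theta_\psi|^2\ll T^2y_1^{1/2}\,\mathcal H\qquad\text{on }\DD.
\end{equation}
On matrices of trace zero, $q_z^+$ has rank $1$ and $q_z^-$ has rank $2$. The dual lattice of $\Lambda_0$ is $\Lambda_0\cup\Lambda_1$. By Poisson summation, the generators of $\Gamma$ act on $(h_0,h_1)$ by unitary matrices, so $\mathcal H$ is $\Gamma$-invariant. The vector $v=0$ contributes nothing because $\int\psi=0$. Hence $\mathcal H$ is a continuous function on $\Gamma\backslash G$ that tends to $0$ in the cusp.

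We shall prove that
\begin{equation}\label{rallis}
\int_\DD\mathcal H=\frac2\pi\int\!\!\iint\psi(z)\overline{\psi(w)}Z_A(z,w)\,d\mu_zd\mu_w\,d\sigma(A)
\end{equation}
with a positive measure $\sigma$ on $[1/T,T]$ of mass $\ll T^{-1}\log T$. Together with \eqref{factor} this gives the lemma. In the rest of the proof $T$ and $\psi$ are fixed, and implied constants may depend on them, except in the bound for the mass of $\sigma$.

Define a Schwartz function of two matrices of trace zero by
\[\Phi(v,v')=T^{-2}\iint\psi(z)\overline{\psi(w)}\,e^{-2\pi(q_z^+(v)+q_w^+(v'))-2\pi T^{-2}(q_z^-(v)+q_w^-(v'))}d\mu_zd\mu_w.\]
Let $\mathcal N(L)$ be the sum of $\Phi(v/L,v'/L)$ over $(v,v')\in\Lambda_0^2\cup\Lambda_1^2$ with $\det v=\det v'$. By Parseval's identity,
\[L^{-3}\mathcal N(L)=\int_0^1\mathcal H\big(x+iL^{-2},\,x+iL^{-2}T^{-2}\big)\,dx.\]
So $L^{-3}\mathcal N(L)$ is bounded for $L>0$. Long closed horocycles equidistribute in $\Gamma\backslash G$ \cite{S}, so it tends to $\frac3\pi\int_\DD\mathcal H$ as $L\to\infty$.

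{\bf Step 2.} Identify $M_2(\RR)$ with $\RR^4$ by listing the entries row by row. Let $p_{kl}$ be the Pl\"ucker coordinates of $\gamma\wedge\gamma'$, and let $\iota$ denote the adjugate. The trace zero parts of $\gamma\gamma'^\iota$ and $\gamma'^\iota\gamma$ are
\[v=\begin{pmatrix}\frac{p_{14}-p_{23}}2&-p_{12}\\p_{34}&\frac{p_{23}-p_{14}}2\end{pmatrix},\qquad v'=\begin{pmatrix}\frac{p_{14}+p_{23}}2&p_{24}\\-p_{13}&-\frac{p_{14}+p_{23}}2\end{pmatrix}.\]
These formulas identify $\bigwedge^2\ZZ^4$ with $\Lambda_0^2\cup\Lambda_1^2$, and the Pl\"ucker relation with $\det v=\det v'$. We regard $\Phi$ as a function on $\bigwedge^2\RR^4$, and note that $\Phi(0)=0$.

An oriented lattice $\mathcal L\subset\ZZ^4$ of rank two has a Pl\"ucker vector $\xi_{\mathcal L}$, and its covolume is $|\xi_{\mathcal L}|$. A nonzero integral point $\xi$ of the Pl\"ucker quadric arises from exactly $\sum_{k|\xi}k$ such lattices. By dominated convergence,
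\begin{equation}\label{Nstar}
\mathcal N^*(L):=\sum_{\mathcal L}\Phi(\xi_{\mathcal L}/L)=\sum_{k\ge1}k\,\mathcal N(L/k)=\frac\pi2L^3\int_\DD\mathcal H+o(L^3).
\end{equation}

We now evaluate $\mathcal N^*(L)$ in a second way. Let
\[\chi(s)=\sum_{k\ge1}\big(e^{-\pi k^2s/2}-2e^{-2\pi k^2s}\big).\]
This function decays exponentially at infinity. By theta inversion, $\chi(s)-\frac12$ and its derivatives are $O(e^{-c/s})$ as $s\to0$, with some $c>0$. Theta inversion for the plane lattice $\mathcal L$ shows that $\sum\chi(|\gamma|^2/|\xi_{\mathcal L}|)=1$, where $\gamma$ runs over the primitive vectors of $\mathcal L$. Inserting this identity and completing $\gamma$ to an oriented basis, we get
\[\mathcal N^*(L)=\sum_{\gamma\ne0}\ \sum_{\gamma'\in\ZZ^4/\ZZ\gamma}\Phi_\gamma(\gamma\wedge\gamma'),\qquad\Phi_\gamma(\xi)=\Phi(\xi/L)\,\chi(|\gamma|^2/|\xi|),\]
where $\Phi_\gamma(0)=0$.

If the entries of $\gamma$ have greatest common divisor $d$, the inner sum runs $d$ times over the three-dimensional lattice $\gamma\wedge\ZZ^4$, whose covolume is $d|\gamma|^2$. This lattice is generated by vectors of length at most $|\gamma|$. So its dual is $|\gamma|^{-1}$-separated, and $\sum|\xi^*|^{-4}\ll|\gamma|^4$ over the nonzero dual vectors. The fourth derivatives of $\Phi_\gamma$ are
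\[\ll|\xi|^{-4}(1+|\xi|/L)^{-10}(1+|\gamma|^2/|\xi|)^{-12},\]
so their $L^1$-norms on $\gamma\wedge\RR^4$ are $\ll|\gamma|^{-2}(1+|\gamma|^2/L)^{-10}$. Hence the nonzero frequencies in Poisson's formula contribute $O((1+|\gamma|^2/L)^{-10})$ for each $\gamma$. Therefore
\begin{equation}\label{NG}
\mathcal N^*(L)=L^2\sum_{\gamma\ne0}J(\gamma/\sqrt L)+O(L^2),
\end{equation}
where
\[J(\gamma)=|\gamma|^{-2}\int_{\gamma\wedge\RR^4}\Phi(\xi)\,\chi(|\gamma|^2/|\xi|)\,d\xi.\]

{\bf Step 3.} Let
\[\Psi(\gamma)=|\gamma|^{-2}\int_{\gamma\wedge\RR^4}\Phi(\xi)\,d\xi=\int_{\RR^4/\RR\gamma}\Phi(\gamma\wedge\gamma')\,d\gamma',\]
where $d\gamma'$ is the quotient of Lebesgue measure by the measure $dt$ on the line $\{t\gamma\}$. We compute this for each of the Gaussians that make up $\Phi$. Replacing $\gamma,\gamma'$ by $g\gamma g',g\gamma'g'$ with $g,g'\in\mathrm{SL}_2(\RR)$ conjugates $v$ by $g$ and $v'$ by $g'^{-1}$. So we may assume that $z=w=i$ and $\gamma=\operatorname{diag}(\alpha+\beta,\alpha-\beta)$, and then $q^+=\alpha^2$, $q^-=\beta^2$. Use the coordinates $s=p_{14}$, $s_1=\gamma'_{12}-\gamma'_{21}$, $s_2=\gamma'_{12}+\gamma'_{21}$. The measure is $\frac12ds\,ds_1ds_2$, and the exponent is
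\[-\pi\big(T^{-2}s^2+(\alpha^2+T^{-2}\beta^2)s_1^2+(\beta^2+T^{-2}\alpha^2)s_2^2\big).\]
It follows that
\[\Psi(\gamma)=\iint\psi(z)\overline{\psi(w)}\,\big(q_T(\gamma)q_{1/T}(\gamma)\big)^{-1/2}d\mu_zd\mu_w.\]
Next,
\[(q_Tq_{1/T})^{-1/2}=\frac2\pi\int_0^{\pi/2}\frac{d\varphi}{q_T\cos^2\varphi+q_{1/T}\sin^2\varphi}=\int\frac{d\sigma(A)}{q_A}.\]
Indeed, the denominator equals $c(\varphi)q_{A(\varphi)}$ with $1/T\le A(\varphi)\le T$ and $c(\varphi)\gg1+T\sin2\varphi$. So $\sigma$ has mass $\ll T^{-1}\log T$. It is invariant under $A\mapsto1/A$.

Define $\Psi_1$ like $\Psi$, but with $e^{-\pi q_A}/q_A$ in place of $1/q_A$. Then $\Psi-\Psi_1$ is smooth at the origin. Also
\[J(\gamma)-\tfrac12\Psi(\gamma)=|\gamma|^4\int_{\gamma\wedge\RR^4}\Phi(|\gamma|^2\xi)\big(\chi(1/|\xi|)-\tfrac12\big)d\xi,\]
and the derivatives of order $k$ of this function are $O(|\gamma|^{4-k})$ near the origin. Away from the origin, $J$ and $\Psi_1$ are smooth and rapidly decreasing with all their derivatives. So $J-\frac12\Psi_1$ has integrable derivatives up to order $5$. By Poisson summation, its sum over the points $\gamma/\sqrt L\ne0$ is $c_0L^2+O(1)$ with a constant $c_0$.

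We sum $\Psi_1$ using \eqref{epstein}, where $\pi L-2\pi$ drops out because $\int\psi=0$. Thus \eqref{NG} becomes
\[\mathcal N^*(L)=c_0L^4+L^3\int\!\!\iint\psi(z)\overline{\psi(w)}Z_A(z,w)\,d\mu_zd\mu_w\,d\sigma(A)+o(L^3).\]
Comparing this with \eqref{Nstar}, we get $c_0=0$ and \eqref{rallis}.
\end{proof}

\subsection{Estimating the kernel $Z_A$.}
Put $Z_A^*=\sum_{\gamma\ne0}e^{-q_A(\gamma)}/q_A(\gamma)$, so that $Z_A\le Z_A^*$.

\begin{lemma}\label{lem:Z}
Let $1\le A\le T$. Let $0\le\phi\ll1$ be supported in $\Omega_1$, with $\int\phi\,d\mu\ll m$. Then
\[\iint\phi(z)\phi(w)Z^*_{A^{\pm1}}(z,w)\,d\mu_zd\mu_w\lesssim m^2+\min\big(Am^2,\,A^{-1/3}m^{4/3}\big).\]
\end{lemma}

\begin{proof}
Let $s_A(z,w)$ be the minimum of $q_A$ on nonzero integer matrices. Then $1/A\ll s_{A^{\pm1}}\ll1$. Let $r_1\le\dots\le r_4$ be the successive minima of $\sqrt{q_A}$. We have $r_1^2=s_A$, $r_1r_2r_3r_4\asymp1$ and, by duality, $r_4\ll s_{1/A}^{-1/2}$. Hence
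\[Z_A^*\ll\int_1^\infty e^{-tr_1^2/2}\sum_{k=0}^4\frac{t^{-k/2}}{r_1\cdots r_k}\,dt\ll(s_A^{-1}+s_{1/A}^{-1})\log T,\]
and the same bound holds for $Z^*_{1/A}$. Moreover $s_A(z,w)=s_{1/A}(z,-\bar w)$. So it is enough to bound $\iint\phi(z)\phi_1(w)s_{1/A}^{-1}$, where $\phi_1$ is $\phi$ or its reflection.

Let $I_H$ be the integral of $\phi(z)\phi_1(w)$ over the set where $s_{1/A}\le1/H$. We must bound $m^2+\sum HI_H$, where $H$ runs over powers of two with $H_0\le H\ll A$, and $H_0$ is a large constant. Trivially $I_H\ll m^2$.

Suppose that $\gamma\ne0$ and $q_{1/A}(\gamma)\le1/H$. Then $q^-\le1/H_0$, while $q^++q^-\gg1$. So $n=\det\gamma$ is positive, and by \eqref{qu}
\[n\le A/H,\qquad u(z,\gamma w)\le\delta_n:=(AHn)^{-1}.\]
Let $T_n$ be the Hecke operator with eigenvalues $\lambda_j(n)$, and let $L_n$ be the invariant integral operator whose kernel is the indicator of $u\le\delta_n$. Periodizing $\phi$ and $\phi_1$, we get
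\[I_H\ll\sum_{n\le A/H}\sqrt n\,\langle T_nL_n\phi,\phi_1\rangle.\]
The constant eigenfunction contributes $\ll m^2\sum_n\sigma_1(n)\delta_n\ll m^2H^{-2}$. On the rest of the spectrum $t$ is real. By the first expression in \eqref{hR}, $L_n$ acts there by a scalar that is
\[\ll\delta_n(1+\sqrt{\delta_n}|t|)^{-1}\ll\delta_n(1+|t|/T)^{-1}.\]
We use the second bound in \eqref{hecke} for cusp forms, and the divisor bound for Eisenstein series. They show that $\sum\sqrt n\,T_nL_n$ has norm $\lesssim(AH)^{-1}(A/H)^{1/2}$ on the orthogonal complement of the constants. Since $\|\phi\|_2\|\phi_1\|_2\ll m$, we obtain
\[HI_H\lesssim m^2+\min\big(Hm^2,\,(AH)^{-1/2}m\big).\]
The minimum is $\ll Am^2$. It is also at most $(Hm^2)^{1/3}((AH)^{-1/2}m)^{2/3}=A^{-1/3}m^{4/3}$.
\end{proof}

For $K\ge1$ let $\MM_K$ be the operator of averaging over discs of radius $1/K$. It is self-adjoint and preserves integrals. We let $\MM_\infty$ be the identity.

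\begin{lemma}\label{lem:two}
Let $\mathcal A\subseteq\Omega$ have measure $m$, and let $|\psi_0|\le\mathbf 1_{\mathcal A}$. Put $\psi=\psi_0-f_0\int\psi_0\,d\mu$ and $\psi_K=\psi_0-\MM_K\psi_0$. Then for $Y\ge1$,
\begin{align}
\int_{\DD,\ y_1\le Y}|\Theta_\psi|^2&\lesssim Y^{1/2}Tm^{3/2},\label{all}\\
\int_{\DD,\ y_1\le Y}|\Theta_{\psi_K}|^2&\lesssim Y^{1/2}T\big(m^2+K^{-1/3}m^{4/3}\big).\label{high}
\end{align}
\end{lemma}

\begin{proof}
We have $\min(Am^2,A^{-1/3}m^{4/3})\le m^{3/2}$ and $m\ll1$. So \eqref{all} follows from Lemmas \ref{lem:rallis} and \ref{lem:Z} with $\phi=|\psi|$.

For \eqref{high} take $\phi=|\psi_0|+\MM_K|\psi_0|$. If $A\gg K$, Lemma \ref{lem:Z} gives the required bound at once. Let $1\le A\le cK$ with a small constant $c$. Moving $z$ by at most $1/K$ multiplies $g_z^{-1}\gamma g_w$ on the left by a matrix $I+O(1/K)$. This changes $q_{A^{\pm1}}(\gamma)$ by a factor $1+O(A/K)$. Hence
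\[|(1-\MM_K)Z_{A^{\pm1}}|\ll(A/K)Z^*_{A^{\pm1}},\]
where $\MM_K$ acts in $z$. We transfer $1-\MM_K$ from $\psi_K(z)$ to the kernel and apply Lemma \ref{lem:Z}. Since $(A/K)A^{-1/3}\ll K^{-1/3}$, we get \eqref{high}.
\end{proof}

\subsection{Lattice points in a thin slab.}
Let $\Lambda=\Lambda_0$ be the lattice of integer matrices of trace zero. For $v$ of trace zero write $q_z^+(v)=\ell_z(v)^2$ with a linear form $\ell_z$, and put $|v|_z=q_z^-(v)^{1/2}$. Then
\[\det v=\ell_z(v)^2-|v|_z^2,\qquad|\ell_z(v)|+|v|_z\asymp|v|\quad(z\in\Omega_1).\]
Orthogonality will refer to the bilinear form of $\det$. Let
\[\mathcal B_z(M,\eta)=\{0\ne v\in\Lambda:\ |v|\le M,\ |\ell_z(v)|\le\eta\},\]
and let $n_z(M,\eta)$ be its cardinality.

\begin{lemma}\label{lem:slab}
There are constants $\eta_0,C_0>0$ such that the following holds for $M\ge1$ and $0<\eta\le\eta_0$.

{\rm (i)} For $z\in\Omega_1$, the number of pairs $v_1,v_2\in\mathcal B_z(M,\eta)$ with $\det v_1=\det v_2$ is $\ll(n_z(M,\eta)+M^2\eta)\log2M$.

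{\rm (ii)} For $H\ge C_0(M+M^2\eta)$ we have
\[\mu\{z\in\Omega_1:\ n_z(M,\eta)>H\}\ll M^4\eta^2H^{-3}.\]
\end{lemma}

\begin{proof}
(i) Write $n=n_z(M,\eta)$; we may assume $n\ge1$. There are $O(n)$ pairs with $v_1=\pm v_2$. For the other pairs, $v_1+v_2$ and $v_1-v_2$ are nonzero orthogonal lattice points of the convex body
\[\mathcal C=\{|v|\le2M,\ |\ell_z(v)|\le2\eta\}.\]
This body contains $O(n)$ lattice points. If $\eta_0$ is small, each nonzero one satisfies $|v|_z\ge2|\ell_z(v)|$, so it is not orthogonal to itself. For primitive $p\in\mathcal C$, let $k(p)\ll M/|p|$ be the number of its positive multiples in $\mathcal C$.

The lattice $\Lambda\cap p^\perp$ has covolume $\asymp|p|$. The section $\mathcal C\cap p^\perp$ has area $\ll M\eta$. Indeed, in the Euclidean plane with norm $|\cdot|_z$, a vector $v$ of this section has component at most $|\ell_z(v)|/2$ in the direction of $p$. So if the lattice points of the section span a plane, there are $\ll M\eta/|p|$ of them. The orthogonal pairs involving a multiple of such a $p$ number
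\[\ll M^2\eta\sum_{p\in\mathcal C}|p|^{-2}\ll M^2\eta\log2M,\]
because $\mathcal C$ contains $O(r^2)$ lattice points of length at most $r$, for $r\ge1$.

In the remaining orthogonal pairs, each line $\RR p$ has at most one partner $\RR p'$, and this pair of lines contributes $\ll k(p)k(p')$. Let $r_1\le r_2\le r_3$ be the successive minima of $\Lambda$ with respect to $\mathcal C$. If there is any such pair, then $1/M\ll r_2\le1$, and $\prod(1+1/r_i)\ll n$. The pair containing the line that realizes $r_1$ contributes $\ll1/(r_1r_2)\ll n$. For all other lines $k(p)\le1/r_2$. For $r_2\le r\le1$ the body $r\mathcal C$ contains
\[\ll\prod(1+r/r_i)\ll r^2n\]
lattice points. So the other pairs contribute $\ll\sum k(p)^2\ll n\log2M$.

(ii) If $\mathcal B_z(M,\eta)$ lies on a line, then $n_z\ll M$. If it spans the whole space, then $n_z\ll M^2\eta$. So if $n_z>H$ and $C_0$ is large, it spans a plane $v_0^\perp$, where $v_0\in\Lambda$ is primitive. The area of a central section of a symmetric convex body, multiplied by the width of the body in the normal direction, is $\ll$ its volume. Since $\Lambda\cap v_0^\perp$ has covolume $\asymp|v_0|$, we get
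\[H<n_z\ll\frac{M^2\eta}{M|v_0|_z+\eta|\ell_z(v_0)|}.\]
Thus $|v_0|_z\ll M\eta/H$, which is small. Consequently $|v_0|\asymp|\ell_z(v_0)|\ll M^2/H$ and $\det v_0\asymp|v_0|^2$. So $v_0$ acts on $\HH$ as a half-turn, and by \eqref{qu} the point $z$ is within $O(M\eta/(H|v_0|))$ of its centre. The total area of these discs is
\[\ll(M\eta/H)^2\sum_{0<|v_0|\ll M^2/H}|v_0|^{-2}\ll M^4\eta^2H^{-3}.\qedhere\]
\end{proof}

\subsection{The final result.}
We now prove Proposition \ref{prop}. By \eqref{weyl} we may assume $\kappa\ll1$. Fix a small $0<\epsilon_1<\epsilon$ and put $Q=X^{\epsilon_1}$. Let $Y_0$ be a power of two with $Y_0\asymp Q^2\kappa^{-2}$. We split $\DD$ into three kinds of parts:
\begin{itemize}
\item the part $y_1<Y_0$;
\item the $O(\log^2X)$ parts $\DD(Y,B)$, where $Y$ and $B$ are powers of two and $Y_0\le Y\le T^3$;
\item a remainder, on which $y_1\ge T^3$.
\end{itemize}
To each pair $(Y,B)$ we attach
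\[M_0=\frac T{B\sqrt Y},\qquad K=\begin{cases}\kappa^2T\sqrt Y/Q&\text{if }Y\le Q^2\kappa^{-4},\\ \infty&\text{otherwise.}\end{cases}\]
Then $K\ge1$, and
\begin{equation}\label{K}
K\gg QM_0,\qquad TY^{-1/2}\min(K,T)\le\kappa^2T^2/Q.
\end{equation}
Let $\Theta_z^*=\Theta_z-y_*$ be the theta function without the term $\gamma=0$. Below, $\MM_K$ acts in the variable $z$.

\begin{lemma}\label{lem:point}
There is a set $\mathcal E$ of measure $\lesssim Q^3\kappa^{-6}T^{-2}$ such that, for all the above pairs $(Y,B)$ and all $z\in\Omega\setminus\mathcal E$,
\begin{equation}\label{point}
\int_{\DD(Y,B)}|\MM_K\Theta_z^*|^2\lesssim T\sqrt Y+\kappa^2T^2/Q.
\end{equation}
The same bound holds with $\int f_0(z)\Theta_z^*d\mu_z$ in place of $\MM_K\Theta_z^*$.
\end{lemma}

\begin{proof}
On $\DD(Y,B)$ we have $y_1\ge Y\ge Q$ and $y_2\asymp M_0^{-2}$. The term $\gamma$ of $\Theta_z$ has size $|y_*|e^{-2\pi(y_1q_z^++y_2q_z^-)}$. So, up to a negligible error, $\Theta_z^*$ involves only nonzero $v\in\Lambda$ with
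\begin{equation}\label{support}
|\ell_z(v)|\le Y^{-1/2}\log X,\qquad|v|\ll M_0\log X.
\end{equation}
Such $v$ have $-\det v\asymp|v|^2$. By \eqref{qu}, the first condition then places $z$ within $O(\log X/(|v|\sqrt Y))$ of the axis of the reflection $z\mapsto v\bar z$.

Split the sum into dyadic ranges $M/2<|v|\le M$, and put
\[\eta=C\big(Y^{-1/2}\log X+M/K\big)\]
with a large constant $C$. By \eqref{K} we have $\eta\le\eta_0$. If \eqref{support} holds at some point of the disc of radius $1/K$ about $z$, then $v\in\mathcal B_z(M,\eta)$. The proportion of the disc on which it holds is
\[\ll\min\Big(1,\frac{K\log X}{M\sqrt Y}\Big)\lesssim\frac1{\eta\sqrt Y}.\]
Translation by $x$ multiplies the term $v$ by $e(x\det v)$. We apply Parseval's identity and Lemma \ref{lem:slab}(i). Since $|y_*|\asymp YB$ and $\DD(Y,B)$ has measure $\ll(YB)^{-1}$, the left side of \eqref{point} is, up to a negligible error,
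\[\lesssim\sum_MB\eta^{-2}\big(n_z(M,\eta)+M^2\eta\big).\]

Let $\mathcal E$ be the union, over $Y$, $B$ and $M$, of the sets where
\[n_z(M,\eta)>C_0(M+M^2\eta)+\frac{\kappa^2T^2\eta^2}{BQ}.\]
By Lemma \ref{lem:slab}(ii) and $\eta\ge Y^{-1/2}$, each of these sets has measure
\[\ll\frac{Q^3B^3M^4}{\kappa^6T^6\eta^4}\lesssim\frac{Q^3B^3M_0^4Y^2}{\kappa^6T^6}\le\frac{Q^3}{\kappa^6T^2}.\]
Outside $\mathcal E$ we obtain \eqref{point} from \eqref{K} and the bounds
\[\frac{BM}{\eta^2}\lesssim T\sqrt Y,\qquad\frac{BM^2}\eta\le BM\min(K,M\sqrt Y)\lesssim TY^{-1/2}\min(K,T).\]

For the last statement, the divisor bound shows that there are $\lesssim n^{1/2}$ vectors $v\in\Lambda$ with $\det v=-n$ and $|v|\ll n^{1/2}$. Each of them satisfies \eqref{support} on a subset of $\Omega_1$ of measure $\lesssim(nY)^{-1/2}$, and only if $n\lesssim M_0^2$. Parseval's identity gives the bound
\[\lesssim YB\cdot M_0^2/Y\le T^2/Y\ll\kappa^2T^2/Q.\qedhere\]
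\end{proof}

Let $\mathcal A$ be the set of $z\in\Omega\setminus\mathcal E$ with $|S(z)-S_0|\ge\kappa T^2$, and let $m=\mu(\mathcal A)$. Put $\psi_0=|S-S_0|/(S-S_0)$ on $\mathcal A$ and $\psi_0=0$ elsewhere. Define $\psi$ and $\psi_K$ as in Lemma \ref{lem:two}. By Lemma \ref{lem:theta},
\begin{equation}\label{start}
\kappa T^2m\le\int S\psi\,d\mu=\int_\DD\Theta_\psi\overline F.
\end{equation}
We apply the Cauchy--Schwarz inequality on each part of $\DD$.

Since $\int\psi=0$, we may replace $\Theta_z$ by $\Theta_z^*$ in $\Theta_\psi$. On the remainder we have $y_2\ge y_1/T^2\ge T$, so its contribution is $m$ times a negligible quantity. By \eqref{all}, the square of the contribution of $y_1<Y_0$ is
\[\lesssim T^3Y_0^{1/2}m^{3/2}\ll Q\kappa^{-1}T^3m^{3/2}.\]

On $\DD(Y,B)$ we write
\[\Theta_\psi=\Theta_{\psi_K}+\int\psi_0(z)\MM_K\Theta_z^*\,d\mu_z-\int\psi_0\,d\mu\int f_0(z)\Theta_z^*\,d\mu_z.\]
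The first term vanishes if $K=\infty$. Otherwise $Y\le Q^2\kappa^{-4}$, and so $Y^{1/2}K^{-1/3}\le Q\kappa^{-2}T^{-1/3}$. By \eqref{high}, Lemma \ref{lem:point} and Minkowski's inequality,
\[\int_{\DD(Y,B)}|\Theta_\psi|^2\lesssim m^2T\sqrt Y+m^2\kappa^2T^2/Q+Q\kappa^{-2}T^{2/3}m^{4/3}.\]
We multiply this by $\int_{\DD(Y,B)}|F|^2$, using Lemma \ref{lem:F} for the first term and Lemma \ref{lem:theta} for the other two. The first term then gives $m^2X^{1/6}T^3$. By the hypothesis on $\kappa$, this is at most $m^2\kappa^2T^4/Q$.

Altogether, \eqref{start} yields
\[\kappa^2T^4m^2\lesssim Q^{-1}\kappa^2T^4m^2+Q\kappa^{-1}T^3m^{3/2}+Q\kappa^{-2}T^{8/3}m^{4/3}.\]
Since $Q$ is a fixed power of $X$, the first term on the right is absorbed by the left side. Whichever of the other two terms is larger, we get $m\lesssim Q^2\kappa^{-6}T^{-2}$. We add the measure of $\mathcal E$ and recall that $\epsilon_1$ is arbitrarily small. This proves Proposition \ref{prop}, and with it Theorems \ref{thm:main} and \ref{thm:large} and Corollary \ref{cor}.

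\end{document}
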